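\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tod}{\stackrel{D}{\longrightarrow}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title[Largest eigenvalues of heavy-tailed sample covariance matrices]{The largest eigenvalues of heavy-tailed sample covariance matrices: the exact range of the Poisson limit and the limits beyond it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the largest eigenvalues of $XX^\T$, where the $p$ rows of $X$ are independent samples of length $n$ from a linear process whose noise is regularly varying with index $\alpha\in(0,4)$. For arbitrary $p,n\to\infty$ we give a necessary and sufficient condition for the Poisson limit found by Davis, Pfaffel and Stelzer. The condition is void for $\alpha<2$. For $\alpha>2$ the coefficients only have to be square summable, so long memory is included. For short memory processes we also study what happens when the condition fails. As $p$ grows, the largest eigenvalue passes from a Fr\'echet law with index $\alpha/2$ to a deformed Fr\'echet law, a Fr\'echet law with index $\alpha/4$, the top eigenvalue of a Schr\"odinger operator with stable white noise, and a stable law. For spectral densities with a single nondegenerate peak at the origin and $2<\alpha<10/3$, this list covers all growth rates. The main tool is a dimension-free norm inequality under a fourth moment assumption.
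\end{abstract}

\keywords{Random matrix theory, heavy tails, sample covariance matrix, largest eigenvalue, linear process, long memory, phase transition}
\subjclass[2020]{60B20, 60G55, 60G70, 62M10}

\maketitle

\section{Introduction}

Principal component analysis of a panel of $p$ time series, observed at $n$ points in time, rests on the largest eigenvalues $\lambda_{(1)}\ge\lambda_{(2)}\ge\cdots$ of the \emph{sample covariance matrix} $XX^\T$ of the $p\times n$ \emph{data matrix} $X$. Such series are often heavy-tailed and serially dependent, and there is usually no relation between $p$ and $n$. One would therefore like to know exactly for which dimensions and which dependence structures a given limit theorem applies, and what replaces it elsewhere.

For light tails and proportional $p$ and $n$ the theory is well developed. With iid Gaussian entries the largest eigenvalue has Tracy--Widom fluctuations \cite{Joh}. Under long memory it follows the largest eigenvalue of the population covariance matrix \cite{MNT}. Heavy tails lead to different limits. If the entries are iid and regularly varying with index $\alpha\in(0,4)$, the largest eigenvalues are produced by the largest entries and form a Poisson process in the limit. This is due to Soshnikov \cite{Sos} for $\alpha<2$ and to Auffinger, Ben Arous and P\'ech\'e \cite{ABP} in general. Heiny and Mikosch \cite{HM17} extended it to $p=n^\beta l(n)$ with any $\beta\ge0$ and slowly varying $l$.

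Davis, Pfaffel and Stelzer \cite{DPS} introduced the model studied here, in which the rows are independent copies of a linear process $\sum_jc_jZ_{t-j}$. They obtained a Poisson limit when $\sum_j|c_j|^\delta<\infty$ for some $\delta<\min\{\alpha,1\}$ and $p=O(n^\beta)$, with an upper bound on $\beta$ that tends to zero as $\alpha\to4$. Linear dependence across the rows was added in \cite{DMP}. For that larger model and $p=n^\beta l(n)$, Davis, Heiny, Mikosch and Xie \cite{DHMX} treated $\min\{\beta,1/\beta\}>\alpha/2-1$, and Heiny and Mikosch \cite{HM21} treated $\beta\in[0,1]$. For independent rows, these results together give the Poisson limit for regularly varying $p$ with $\beta(\alpha-2)<2$. All of them require a condition stronger than absolute summability of the coefficients. To our knowledge, there is no converse, no result under long memory, and no limit law for the dependent model when $\beta(\alpha-2)\ge2$.

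We address these three points for independent rows. Theorem~\ref{th1} gives a necessary and sufficient condition for the Poisson limit, for every $\alpha\in(0,4)$ and every sequence $p\to\infty$. It needs no tail balance, and for $\alpha>2$ it applies to every square summable sequence of coefficients. Theorems~\ref{th2} and~\ref{th3} give the limit laws at and beyond the threshold for short memory processes. These laws depend on the shape of the spectral density. Deformed Fr\'echet laws have appeared before for iid entries with tail index four \cite{Dia,Han24} and for tridiagonal matrices \cite{Han23b}. For edge limits of discrete Schr\"odinger operators with small potentials see \cite{Han23a}.

The proofs rest on a norm inequality for products of random and deterministic matrices. It has the form of Lata{\l}a's inequality \cite{Lat}, and for iid entries it reduces the $4+\epsilon$ moments in a theorem of Vershynin \cite{Ver11} to four. We prove it by Lindeberg's replacement method, whose use for spectral statistics is well known \cite{Cha,CDBBT}; see also the Gaussian comparison theorems in \cite{BvH}. The separation of large and small entries follows \cite{Sos,ABP,DPS}. Beyond the threshold we combine it with the Birman--Schwinger principle.

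Section~2 contains the results, some examples, and the cases that remain open. Section~3 contains the proofs. For regular variation and point processes we follow Resnick \cite{Res}.

\section{Main results on heavy-tailed random matrices with dependent entries}

\subsection{A necessary and sufficient condition for the Poisson limit}

Let $(Z_{it})_{i\ge1,t\in\Z}$ be iid and regularly varying with index $\alpha\in(0,4)$ and normalizing sequence $(a_n)$, that is,
\begin{equation}\label{rv}
\lim_{n\to\infty}nP(|Z_{11}|>a_nx)=x^{-\alpha},\qquad x>0.
\end{equation}
The entries of the $p\times n$ matrix $X$ are $X_{it}=\sum_{j\in\Z}c_jZ_{i,t-j}$. We assume throughout that, for some $\delta\in(0,2]$ with $\delta<\alpha$,
\begin{equation}\label{sum}
0<\sum_j|c_j|^\delta<\infty,\qquad\text{and}\qquad EZ_{11}=0\ \text{ if }\alpha\ge2\text{ or }\delta>1.
\end{equation}
The series then converges almost surely. For $\alpha>2$ one may take $\delta=2$, and square summability is necessary for convergence. The dimension $p=p_n$ is any sequence tending to infinity.

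Write $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm. Put
\[
\gamma(h)=\sum_jc_jc_{j+h},\qquad T_n=(\gamma(s-t))_{s,t=1}^n,\qquad f(\omega)=\Big|\sum_jc_je^{\mathrm ij\omega}\Big|^2,
\]
and let $t_1\ge\dots\ge t_n$ be the eigenvalues of $T_n$. We call $f$ the spectral density. Define
\[
\sigma^2=\sigma_n^2=\begin{cases}0,&\alpha<2,\\ E\big(Z_{11}^2\1_{\{|Z_{11}|\le a_{np}\}}\big),&\alpha=2,\\ EZ_{11}^2,&\alpha>2,\end{cases}
\qquad \mu_n=\sigma^2\gamma(0).
\]
As in \cite{DPS} we study the point process
\[
N_n=\sum_{i=1}^p\varepsilon_{a_{np}^{-2}(\lambda_{(i)}-n\mu_n)}
\]
on $(0,\infty]$ with the vague topology, so that the sets $[x,\infty]$ are compact. Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit rate Poisson process on $(0,\infty)$. Let $Z_{(1)}^2\ge Z_{(2)}^2\ge\cdots$ be the ordered values of $Z_{it}^2$, $1\le i\le p$, $1\le t\le n$. It is classical that $a_{np}^{-2}Z_{(k)}^2\tod\Gamma_k^{-2/\alpha}$. Here and below, limits indexed by $k$ hold jointly for any finite set of values of $k$.

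\begin{theorem}\label{th1}
Assume \eqref{rv} and \eqref{sum}. Then $N_n$ converges in distribution to the Poisson process $N=\sum_k\varepsilon_{\gamma(0)\Gamma_k^{-2/\alpha}}$ if and only if
\begin{equation}\label{cond}
\sigma^2\big(p\|T_n\|+\sqrt p\,\|T_n\|_F\big)=o(a_{np}^2).
\end{equation}
If \eqref{cond} holds, then for each fixed $k$,
\begin{equation}\label{topk}
\lambda_{(k)}-n\mu_n=\gamma(0)Z_{(k)}^2+o_P(a_{np}^2).
\end{equation}
In particular, for $\alpha<2$ the Poisson limit holds for every sequence $p\to\infty$.
\end{theorem}

\begin{corollary}\label{cor1}
Assume \eqref{rv} and \eqref{sum}.
\begin{enumerate}
\item[(i)] If $f$ is bounded, then $N_n\tod N$ if and only if $p\sigma^2=o(a_{np}^2)$.
\item[(ii)] Let $\alpha>2$, $c_j=0$ for $j<0$, and $c_j\sim cj^{d-1}$ with $c\neq0$ and $0<d<1/2$. Then $N_n\tod N$ if and only if $pn^{2d}=o(a_{np}^2)$.
\end{enumerate}
\end{corollary}

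\subsection{Examples and discussion}

Suppose that $\alpha>2$, $P(|Z_{11}|>x)\sim x^{-\alpha}$ and $p\sim n^\beta$. For an ARMA process the Poisson limit holds exactly when $\beta<2/(\alpha-2)$. For a fractionally integrated ARMA process with $0<d<1/2$ it holds exactly when
\[
\beta<\frac{2(1-\alpha d)}{\alpha-2}.
\]
So there is no admissible rate if $d\ge1/\alpha$. The same value of $d$ separates stable from Rosenblatt limits for the sample autocovariances of a single series \cite{HK}.

Our centering agrees with that of \cite{DPS}, except when $\alpha=2$ and $EZ_{11}^2<\infty$, where the full variance is used there. The two centerings then differ by $a_{np}^2/p$ times a slowly varying function of $np$. This is negligible if $p\ge n^\eta$ for some $\eta>0$. It need not be negligible for slower growth, and then the truncated variance is the right choice.

For $\alpha\le2$, summability with an exponent $\delta>\alpha$ does not ensure that $X$ exists. We do not treat the endpoint $\delta=\alpha$.

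\subsection{Extension beyond the threshold}\label{beyond}

Now let $\alpha\ge2$ and $\sum_j|c_j|<\infty$, so that $f$ is continuous. Put $f_*=\max f$ and
\[
\theta_n=\frac{a_{np}^2}{p\sigma^2},\qquad g(\ell)=\frac1{2\pi}\int_{-\pi}^\pi\frac{f(\omega)}{\ell-f(\omega)}\,d\omega\quad(\ell>f_*),\qquad\Psi(x)=\inf\{\ell>f_*:xg(\ell)\le1\}.
\]
By Corollary~\ref{cor1}, $N_n\tod N$ exactly when $\theta_n\to\infty$.

\begin{theorem}\label{th2}
Assume \eqref{rv} with $\alpha\in[2,4)$, \eqref{sum}, and $\sum_j|c_j|<\infty$.
\begin{enumerate}
\item[(i)] If $\theta_n\to\theta\in(0,\infty)$, then $\lambda_{(k)}/(p\sigma^2)\tod\Psi(\theta\,\Gamma_k^{-2/\alpha})$.
\item[(ii)] Suppose that $\sum_jj^2|c_j|<\infty$ and that $f''(\omega_j)<0$ at each of the points $\omega_1,\dots,\omega_r\in(-\pi,\pi]$ where $f=f_*$. If $\theta_n\to0$, $n\theta_n\to\infty$ and $n/(p\theta_n^3)\to0$, then
\[
\frac{\lambda_{(k)}-p\sigma^2f_*}{a_{np}^2\theta_n}\tod\kappa_f^2\,\Gamma_k^{-4/\alpha},\qquad\text{where }\ \kappa_f=f_*\sum_{j=1}^r|2f''(\omega_j)|^{-1/2}.
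\]
\end{enumerate}
\end{theorem}

For the AR(1) process $X_{it}=\phi X_{i,t-1}+Z_{it}$ with $0<|\phi|<1$ one finds
\[
\Psi(x)=\frac{1+\phi^2+\sqrt{4\phi^2+(1-\phi^2)^2x^2}}{(1-\phi^2)^2},\qquad\kappa_f^2=\frac1{4|\phi|}.
\]
For iid entries $\Psi(x)=1+x$, so the change of the limit law is an effect of the serial dependence.

A second transition occurs when $n\theta_n$ stays bounded. Let $\alpha>2$ and let $L$ be the L\'evy process with mean zero, no Gaussian part, and L\'evy measure $\nu$ on $(0,\infty)$ given by $\nu(x,\infty)=x^{-\alpha/2}$. For $\kappa,\tau>0$ and $\phi\in H_0^1(0,1)$ put
\[
Q(\phi)=-\kappa\int_0^1(\phi')^2dx+\tau\int_0^1\phi^2dL,\qquad\text{where }\int_0^1\phi^2dL=-2\int_0^1\phi\phi'L\,dx,
\]
and
\[
\Lambda_k=\sup_{\dim\mathcal V=k}\ \min\{Q(\phi):\phi\in\mathcal V,\ \|\phi\|_{L^2}=1\}.
\]
These are the eigenvalues of $\kappa\,d^2/dx^2+\tau\dot L$ on $[0,1]$ with Dirichlet boundary conditions. Write $e_k(x)=\sqrt2\sin(k\pi x)$.

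\begin{theorem}\label{th3}
Assume \eqref{rv} with $\alpha\in(2,4)$, \eqref{sum}, and $\sum_jj^2|c_j|<\infty$. Suppose that $f$ attains its maximum on $(-\pi,\pi]$ only at $0$, and that $\kappa=-f''(0)/(2f_*)>0$. Let $p/n^4\to\infty$ and $n\theta_n\to\tau\in[0,\infty)$.
\begin{enumerate}
\item[(i)] If $\tau>0$, then $n^2\big(\lambda_{(k)}/(p\sigma^2f_*)-1\big)\tod\Lambda_k$.
\item[(ii)] If $\tau=0$ and $a_{np}^2/(a_{np}^2+\sigma^2n\sqrt p)\to\vartheta\in[0,1]$, then
\[
\frac{n(\lambda_{(k)}-p\sigma^2t_k)}{f_*(a_{np}^2+\sigma^2n\sqrt p)}\tod\vartheta\int_0^1e_k^2\,dL+(1-\vartheta)\sqrt2\,G_k,
\]
where the $G_k$ are iid standard normal and independent of $L$.
\end{enumerate}
\end{theorem}

The assumptions on $f$ hold, for example, for AR(1) and MA(1) processes with a positive parameter.

\begin{corollary}\label{cor2}
Let the model be as in Theorem~\ref{th3}, with $2<\alpha<10/3$. Then every sequence $p\to\infty$ has a subsequence to which one of the limit laws in Theorems~\ref{th1}--\ref{th3} applies, with $\vartheta=1$ in the last case.
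\end{corollary}

For $P(|Z_{11}|>x)\sim x^{-\alpha}$, $p\sim n^\beta$ and $2<\alpha<10/3$, the largest eigenvalue thus behaves as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
growth rate&centering&scale&limit law\\\hline
$\beta<\frac2{\alpha-2}$&$n\mu_n$&$a_{np}^2$&Fr\'echet, index $\alpha/2$\\
$\beta=\frac2{\alpha-2}$&$0$&$p$&deformed Fr\'echet\\
$\frac2{\alpha-2}<\beta<\frac{\alpha+2}{\alpha-2}$&$p\sigma^2f_*$&$a_{np}^4/p$&Fr\'echet, index $\alpha/4$\\
$\beta=\frac{\alpha+2}{\alpha-2}$&$p\sigma^2f_*$&$p/n^2$&$\Lambda_1$\\
$\beta>\frac{\alpha+2}{\alpha-2}$&$p\sigma^2t_1$&$a_{np}^2/n$&stable, index $\alpha/2$
\end{tabular}
\end{center}
Theorem~\ref{th1} covers all $\alpha\in(0,4)$, but our description beyond the threshold is not complete. For $10/3\le\alpha<4$ it leaves open the window $\frac{6-\alpha}{2\alpha-6}\le\beta\le4$. Theorem~\ref{th3} does not cover other shapes of $f$, and we give no limit law for long memory processes that violate \eqref{cond}.

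\section{Proofs and auxiliary results}

We prove the norm inequality in Section~\ref{s:ineq}. In Section~\ref{s:op} we use it to discard all but the largest noise variables, whose contribution is computed in Section~\ref{s:ext}. The last three sections contain the proofs of the theorems.

We write $a=a_{np}$ and $[n]=\{1,\dots,n\}$. The $k$-th largest eigenvalue of a symmetric matrix $M$ is $\lambda_k(M)$, and $\preceq$ is the positive semidefinite order. For a random matrix, $\|M\|_{L^q}=(E\|M\|^q)^{1/q}$. The letter $K$ denotes a constant that may change from line to line.

\subsection{A moment inequality and its consequences}\label{s:ineq}

We recall three elementary facts. First, independent random vectors $\xi_l$ in a Hilbert space satisfy
\begin{equation}\label{vbe}
E\Big\|\sum_l\xi_l\Big\|^\delta\le4\sum_lE\|\xi_l\|^\delta
\end{equation}
if $\delta\le1$, or if $\delta\le2$ and they are centered. The second case follows by symmetrization and Jensen's inequality. Second, if $Y_l$ are iid and centered with variance $v$ and fourth moment $\mu_4$, and $x_l$ are fixed vectors, then
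\begin{equation}\label{four}
E\Big\|\sum_lY_lx_l\Big\|^4\le3v^2\Big(\sum_l\|x_l\|^2\Big)^2+\mu_4\sum_l\|x_l\|^4.
\end{equation}
Third, let $(\xi_l,\eta_l)$ be independent centered pairs of real variables, and let $(\eta'_l)$ be an independent copy of $(\eta_l)$. For fixed $x_{ll'}$ in any normed space and $q\ge1$,
\begin{equation}\label{dec}
\Big\|\sum_{l\ne l'}\xi_l\eta_{l'}x_{ll'}\Big\|_{L^q}\le4\Big\|\sum_{l,l'}\xi_l\eta'_{l'}x_{ll'}\Big\|_{L^q}.
\end{equation}
This is the usual decoupling inequality \cite[Section 6.1]{Ver18}. Indeed, the sum on the left is four times the average of $\sum_{l\in I,l'\notin I}$ over a uniformly chosen subset $I$. For fixed $I$ we may replace $\eta$ by $\eta'$, and the result is a conditional expectation of the sum on the right.

In the rest of this section, $Y$ is a matrix with iid centered entries of variance $v$ and fourth moment $\mu_4$. The matrices $D$ and $B$ are deterministic, $D_i$ are the columns of $D$, and $B_s$ are the rows of $B$, written as column vectors. We put
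\[
h=\Big(\mu_4\sum_i\|D_i\|^4\sum_s\|B_s\|^4\Big)^{1/4}.
\]
The constants are universal. By Fatou's lemma, the results therefore extend to infinite index sets when $\|D\|_F$ and $\|B\|_F$ are finite.

\begin{proposition}\label{p:lin}
We have $\|DYB\|_{L^3}\le K\big(\sqrt v\,\|D\|\|B\|_F+\sqrt v\,\|D\|_F\|B\|+h\big)$.
\end{proposition}

\begin{proof}
By Jensen's inequality we may subtract an independent copy from $Y$, so assume that the entries are symmetric. By scaling, let $v=\|D\|=\|B\|=1$, and put $r=\|D\|_F+\|B\|_F\ge2$. Let $G$ have iid standard normal entries. Chevet's inequality \cite[Theorem 8.7.1]{Ver18} gives $E\|DGB\|\le K_0r$ with a universal $K_0$. Put $R=(K_0+1)r$. Since $G\mapsto\|DGB\|$ is $1$-Lipschitz, Gaussian concentration gives $P(\|DGB\|>R)\le e^{-r^2/2}$.

Fix a smooth probability density $\psi$ supported in $[0,1]$. Define $\phi$ by $\phi=0$ on $(-\infty,R]$ and $\phi^{(4)}(x)=\psi((x-R)/h)$. Then
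\begin{equation}\label{phi}
h(x-R-h)_+^3\le6\phi(x)\le h(x-R)_+^3.
\end{equation}
For a matrix $M$ let $\widehat M=\left(\begin{smallmatrix}0&M\\M^\T&0\end{smallmatrix}\right)$ and $\Phi(M)=\tr\phi(\widehat M)$. This is the sum of $\phi$ over the singular values of $M$. By \eqref{phi}, H\"older's inequality and \eqref{four},
\begin{equation}\label{gauss}
E\Phi(DGB)\le hE\big(\|DGB\|_F^3\1_{\{\|DGB\|>R\}}\big)\le Khr^6e^{-r^2/8}\le Kh.
\end{equation}

To compare $Y$ with $G$, write $\phi^{(4)}(x)=\int e^{\mathrm i\xi x}\rho(\xi)\,d\xi$. The integral $\int|\rho|$ is finite and depends only on $\psi$. Since $\phi$ vanishes near $0$,
\[
\phi=\int\phi_\xi\,\rho(\xi)\,d\xi,\qquad\phi_\xi(x)=\xi^{-4}\Big(e^{\mathrm i\xi x}-\sum_{k=0}^3\frac{(\mathrm i\xi x)^k}{k!}\Big).
\]
Let $H$ and $J$ be symmetric, with $J$ of rank at most two. By Duhamel's formula, the fourth derivative of $y\mapsto\phi_\xi(H+yJ)$ is an average of products of four factors $J$ and five unitary matrices. Its trace is therefore at most $2\|J\|^4$ in modulus.

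Now replace the entries $Y_{is}$ by $G_{is}$ one at a time. The entry $(i,s)$ enters through $J=\widehat{D_iB_s^\T}$, which has norm $\|D_i\|\|B_s\|$. The first three moments of $Y_{is}$ and $G_{is}$ agree, and $EG_{is}^4\le3\mu_4$. By Taylor's formula, this replacement changes the expected trace of $\phi_\xi$ by at most $\mu_4\|D_i\|^4\|B_s\|^4$. Summing over $(i,s)$ and integrating against $\rho$, we get
\[
E\Phi(DYB)\le E\Phi(DGB)+Kh^4.
\]
With \eqref{phi} and \eqref{gauss} this yields $E(\|DYB\|-R-h)_+^3\le K(1+h^3)$, and the claim follows.
\end{proof}

\begin{proposition}\label{p:quad}
Let $A=BB^\T$ and write $D(YAY^\T-v\tr(A)I)D^\T=M'+M''$, where
\[
M'=\sum_{i,s}(Y_{is}^2-v)A_{ss}D_iD_i^\T,\qquad M''=\sum_{(i,s)\ne(j,t)}Y_{is}Y_{jt}A_{st}D_iD_j^\T.
\]
Then $E\|M'\|_F^2\le h^4$ and
\[
\|M''\|_{L^3}\le K\big(v\|A\|\|D\|_F^2+v\|A\|_F\|D\|\|D\|_F+h^2\big).
\]
\end{proposition}

\begin{proof}
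The first bound follows from independence and $A_{ss}=\|B_s\|^2$. By \eqref{dec}, $\|M''\|_{L^3}\le4\|DY\widetilde B\|_{L^3}$, where $\widetilde B=AY'^\T D^\T$ and $Y'$ is an independent copy of $Y$. Conditionally on $Y'$, Proposition~\ref{p:lin} bounds this by a constant times
\[
\sqrt v\,\|D\|\|\widetilde B\|_F+\sqrt v\,\|D\|_F\|\widetilde B\|+\widetilde h,\qquad\widetilde h^4=\mu_4\sum_i\|D_i\|^4\sum_s\|\widetilde B_s\|^4.
\]
The rows $A_s$ of $A$ satisfy $\|A_s\|^2\le\|A\|A_{ss}$, and $A_{st}^2\le A_{ss}A_{tt}$. Hence Proposition~\ref{p:lin}, for the first line, and \eqref{four}, for the other two, give
\begin{align*}
\|\widetilde B\|_{L^3}&\le K\big(\sqrt v\,\|D\|\|A\|_F+\sqrt v\,\|D\|_F\|A\|+\|A\|^{1/2}h\big),\\
E\|\widetilde B\|_F^4&\le3v^2\|D\|_F^4\|A\|_F^4+\|A\|^2h^4,\\
E\widetilde h^4&\le3v^2\|D\|_F^4\|A\|^2h^4+h^8.
\end{align*}
Insert these bounds and use $\|D\|\le\|D\|_F$ and $2\sqrt{v\|A\|}\,\|D\|_Fh\le v\|A\|\|D\|_F^2+h^2$.
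\end{proof}

\subsection{Approximation in operator norm}\label{s:op}

If $\alpha\ge2$ we may and do assume $\delta>1$. Let $Z=(Z_{is})_{i\in[p],s\in\Z}$ and $C=(c_{t-s})_{s\in\Z,t\in[n]}$. Then $X=ZC$ and $T_n=C^\T C$.

Consider a sequence of deterministic matrices $B$, each with finitely many columns and with rows $B_s$, $s\in\Z$. We call it \emph{admissible} if
\[
\sup_s\|B_s\|=O(1)\qquad\text{and}\qquad\sum_{s\notin[n]}\|B_s\|^\delta=o(n).
\]
Then $\sum_s\|B_s\|^q=O(n)$ for every $q\ge\delta$. We always write $A=BB^\T$. Since $\|C_s\|^2\le\gamma(0)$ and
\begin{equation}\label{out}
\sum_{s\notin[n]}\|C_s\|^\delta\le\sum_j|c_j|^\delta\min\{|j|,n\}=o(n),
\end{equation}
the matrix $C$ is admissible. So is $C$ multiplied on the right by a matrix of norm at most one.

Fix $\epsilon\in(0,1]$. Let $m=E(Z_{11}\1_{\{|Z_{11}|\le\epsilon a\}})$ if $\delta>1$, and $m=0$ otherwise. Define
\[
Y_{is}=Z_{is}\1_{\{|Z_{is}|\le\epsilon a\}}-m,\qquad U=Z-Y,\qquad S_{is}=Z_{is}\1_{\{|Z_{is}|>\epsilon a,\ s\in[n]\}}.
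\]
If $\delta>1$, both $Y$ and $U$ are centered. Let $v=EY_{11}^2$ and $\mu_4=EY_{11}^4$. Constants $K$ do not depend on $\epsilon$, while the terms $O(\cdot)$ and $o(\cdot)$ refer to $n\to\infty$ with $\epsilon$ fixed. Karamata's theorem gives
\begin{equation}\label{kar}
m=O\Big(\frac a{np}\Big),\qquad E|U_{11}|^\delta=O\Big(\frac{a^\delta}{np}\Big),\qquad\limsup_{n\to\infty}\frac{np\,\mu_4}{a^4}\le K\epsilon^{4-\alpha},
\end{equation}
and, for $\alpha\ge2$,
\begin{equation}\label{var}
0\le\sigma^2-v=O\big(a^2/(np)\big)=o(\sigma^2).
\end{equation}

\begin{lemma}\label{l:U}
If $B$ is admissible, then $\|SB\|_F=O_P(a)$ and $\|UB-SB\|_F=o_P(a)$.
\end{lemma}

\begin{proof}
The matrix $S$ has $O_P(1)$ nonzero entries, each of size $O_P(a)$. This gives the first claim. For $s\in[n]$ we have $U_{is}-S_{is}=m$, and these columns contribute at most $|m|\sqrt p\sum_{s\in[n]}\|B_s\|=o(a)$ to $\|UB-SB\|_F$. By \eqref{vbe} and \eqref{kar}, the contribution of the other columns has $\delta$-th moment at most $4pE|U_{11}|^\delta\sum_{s\notin[n]}\|B_s\|^\delta=o(a^\delta)$.
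\end{proof}

\begin{lemma}\label{l:cross}
If $\alpha\ge2$ and $B$ is admissible, then
\[
\|UAY^\T\|_F=O_P\big(a+a\sqrt{p\sigma^2\|A\|}\big),\qquad\|B^\T U^\T YB\|_F=O_P\big(a+a\sqrt{\sigma^2\tr A}\big).
\]
\end{lemma}

\begin{proof}
Both matrices are bilinear forms in the variables $U_{is}$ and $Y_{jt}$. We have $E|U_{11}Y_{11}|\le|m|(E|Z_{11}|+|m|)$. So in both cases the terms with $(i,s)=(j,t)$ have expected total norm at most $p\tr(A)E|U_{11}Y_{11}|=O(a)$. For the other terms we use \eqref{dec} with $q=\delta$ and the Frobenius norm. Let $Y'$ be an independent copy of $Y$. Applying \eqref{vbe} conditionally on $Y'$, and then Jensen's inequality, we obtain
\begin{align*}
E\|UAY'^\T\|_F^\delta&\le4pE|U_{11}|^\delta\sum_s(pv\|A_s\|^2)^{\delta/2},\\
E\|B^\T U^\T Y'B\|_F^\delta&\le4pE|U_{11}|^\delta\sum_s\|B_s\|^\delta(v\tr A)^{\delta/2}.
\end{align*}
The claim follows from $\|A_s\|^2\le\|A\|\|B_s\|^2$, admissibility, and \eqref{kar}.
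\end{proof}

\begin{proposition}\label{p:op}
Let $\alpha\ge2$ and let $B$ be admissible. Put
\begin{align*}
\mathcal E_1&=ZAZ^\T-\sigma^2\tr(A)I-SAS^\T,&\varrho_1&=\sigma^2\big(p\|A\|+\sqrt p\,\|A\|_F\big),\\
\mathcal E_2&=B^\T(Z^\T Z-pvI-S^\T S)B,&\varrho_2&=\sigma^2\big(\tr A+\sqrt{p\|A\|\tr A}\big).
\end{align*}
For $j=1,2$ there are random variables $\eta_n\ge0$ with $\limsup_nE\eta_n^2\le K$ such that
\[
\|\mathcal E_j\|\le\epsilon^{2-\alpha/2}a^2\eta_n+O_P(\varrho_j+a\sqrt{\varrho_j})+o_P(a^2).
\]
\end{proposition}

\begin{proof}
Insert $Z=Y+U$. By Lemma~\ref{l:U}, the terms that are quadratic in $U$ differ from those in $S$ by $o_P(a^2)$. The mixed terms are bounded by Lemma~\ref{l:cross}, and $(\sigma^2-v)\tr A=O(a^2/p)$ by \eqref{var}. What remains is $YAY^\T-v\tr(A)I$ for $j=1$, and $B^\T(Y^\T Y-pvI)B$ for $j=2$. Apply Proposition~\ref{p:quad} to the triples $(I_p,Y,B)$ and $(B^\T,Y^\T,I_p)$, respectively. It bounds the $L^2$ norm of the remaining term by $K(\varrho_j+h^2)$, where $h^4=p\mu_4\sum_s\|B_s\|^4$. By \eqref{kar}, $\limsup_nh^2/a^2\le K\epsilon^{2-\alpha/2}$.
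\end{proof}

\subsection{The contribution of the extreme noise variables}\label{s:ext}

Let $J$ be the number of nonzero entries of $S$. Denote their values by $z_1,\dots,z_J$ and their positions by $(i_j,s_j)$, listed in random order. The sequence $J$ is tight. Given $J$ and the values, the positions are a uniform sample without replacement from $[p]\times[n]$. Hence, up to an error that vanishes in total variation, the rows $i_j$ are distinct and the columns $s_j$ are iid uniform on $[n]$, independent of the values.

\begin{lemma}\label{l:ext}
Let $B$ be admissible, $\|A\|=o(n)$, and $\sum_{s\in[n]}|A_{ss}-w|=o(n)$ for a constant $w>0$. Then, for fixed $k$,
\[
\lambda_k(SAS^\T)=wZ_{(k)}^2\1_{\{Z_{(k)}^2>\epsilon^2a^2\}}+o_P(a^2).
\]
The assumptions hold for $B=C$ with $w=\gamma(0)$.
\end{lemma}

\begin{proof}
If the rows $i_j$ are distinct, $SAS^\T$ vanishes outside the block $(z_jz_lA_{s_js_l})_{j,l\le J}$. By assumption, $A_{s_js_j}\to w$ in probability. Since $\|A\|_F^2\le\|A\|\tr A=o(n^2)$, we also have $A_{s_js_l}\to0$ in probability for $j\ne l$. Weyl's inequality gives the first claim. For $B=C$ we have $\sum_{s\in[n]}|A_{ss}-\gamma(0)|=\sum_jc_j^2\min\{|j|,n\}=o(n)$. Moreover $\|A\|=\|T_n\|\le\sum_{|h|<n}|\gamma(h)|=o(n)$, because $\gamma(h)\to0$.
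\end{proof}

\subsection{Proofs of Theorem~\ref{th1} and Corollary~\ref{cor1}}

\begin{proof}[Proof of Theorem~\ref{th1}]
\emph{Sufficiency.} It is enough to prove \eqref{topk}. Indeed, \eqref{topk} gives the joint limit of the $k$ largest points of $N_n$ for every $k$, and $\Gamma_k^{-2/\alpha}\to0$.

Let $\alpha<2$. We have $E\|YC\|_F^2=npv\gamma(0)$ if $\delta>1$, and $E\|YC\|_F^2\le npv(\sum_j|c_j|)^2$ if $\delta\le1$. By Karamata's theorem, $\limsup_nnpv/a^2\le K\epsilon^{2-\alpha}$. By Weyl's inequality, corresponding singular values of $X$ and $SC$ differ by at most $\|YC\|_F+\|UC-SC\|_F$. Now \eqref{topk} follows from Lemmas~\ref{l:U} and~\ref{l:ext} on letting $n\to\infty$ and then $\epsilon\to0$.

Let $\alpha\ge2$. For $B=C$, the matrix $A$ has the same nonzero eigenvalues as $T_n$. So $\sigma^2\tr A=n\mu_n$, and \eqref{cond} says that $\varrho_1=o(a^2)$. Thus \eqref{topk} follows in the same way from Proposition~\ref{p:op} and Lemma~\ref{l:ext}.

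\emph{Necessity.} Suppose that \eqref{cond} fails, so that $\alpha\ge2$. Put $R=p\sigma^2\|T_n\|$ and $F=\sqrt p\,\sigma^2\|T_n\|_F$. Along a subsequence, one of the following two cases occurs for some $c>0$.

\emph{Case 1: $R\ge ca^2$ and $F=o(R)$.} Let $\bar t=\|T_n\|_F/\sqrt p$, so that $\bar t/t_1=F/R\to0$. Let $\Pi$ be the spectral projection of $T_n$ for $[0,\bar t]$, and let $u_1$ be a unit eigenvector for $t_1$. For large $n$,
\[
XX^\T\succeq Xu_1u_1^\T X^\T+X\Pi X^\T.
\]
For $B=C\Pi$ we have $\varrho_1\le2F$ and $n\mu_n-\sigma^2\tr A\le\sigma^2\|T_n\|_F^2/\bar t=F$. As $SAS^\T\succeq0$ and $\epsilon$ is arbitrary, Proposition~\ref{p:op} shows that the smallest eigenvalue of $X\Pi X^\T$ is at least $n\mu_n-o_P(R)$. For $B=Cu_1$ we have $\varrho_2=\sigma^2(1+\sqrt p)t_1=o(R)$, so the same proposition and \eqref{var} give $\|Xu_1\|^2\ge R-o_P(R)$. Therefore $\lambda_{(1)}-n\mu_n\ge R-o_P(R)$, and $P(N_n(c/2,\infty]=0)\to0$. Since $P(N(c/2,\infty]=0)>0$, $N_n$ does not converge to $N$.

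\emph{Case 2: $F\ge c(R+a^2)$.} Take $\epsilon=1$ and $B=C$, and let $M',M''$ be as in Proposition~\ref{p:quad} with $D=I_p$. Let $\xi$ be an eigenvalue of $M''/F$ chosen uniformly at random. Then $E\xi=0$, because $E\tr M''=0$. Each off-diagonal entry of $M''$ has second moment $v^2\|T_n\|_F^2$, so
\[
E\xi^2\ge\frac{(p-1)v^2\|T_n\|_F^2}{F^2}\to1.
\]
Proposition~\ref{p:quad} and \eqref{kar} give $E|\xi|^3=O(1)$. Hence $E\xi_+=\frac12E|\xi|\ge(E\xi^2)^2/(2E|\xi|^3)$ is bounded away from zero. By the Paley--Zygmund inequality there is $\eta>0$ with $P(\xi>3\eta)\ge2\eta$ for large $n$. So with probability at least $\eta$, the matrix $M''$ has at least $\eta p$ eigenvalues above $3\eta F$. Now
\[
XX^\T-n\mu_nI=M''+\big(M'+UAU^\T+UAY^\T+YAU^\T\big)+(v-\sigma^2)\tr(A)I.
\]
The last term is $o(F)$ in norm. By Proposition~\ref{p:quad} and Lemmas~\ref{l:U} and~\ref{l:cross}, the bracket has Frobenius norm $O_P(a^2+a\sqrt R)=O_P(F)$. It therefore has only $O_P(1)$ eigenvalues below $-\eta F$. Weyl's inequalities now give
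\[
\liminf_{n\to\infty}P\big(N_n(c\eta,\infty]\ge\eta p/2\big)\ge\eta.
\]
Thus $N_n$ is not tight, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
As functions of $np$, $a^2$ is regularly varying with index $2/\alpha>1/2$, and $\sigma^2$ is constant or slowly varying. Therefore
\begin{equation}\label{room}
\sigma^2\sqrt{np\log n}=o(a^2).
\end{equation}
In (i) we have $\gamma(0)\le\|T_n\|\le\sup f$ and $\|T_n\|_F\le\sqrt n\sup f$. In (ii), $\gamma(h)\sim Kh^{2d-1}$. Row sums and the constant test vector show that $\|T_n\|\asymp n^{2d}$, and $\|T_n\|_F=O(\sqrt{n\log n}+n^{2d})$. In both cases \eqref{room} reduces \eqref{cond} to the stated condition.
\end{proof}

\subsection{Proof of Theorem~\ref{th2}}

In case (i) fix $\ell>f_*$. In case (ii) fix $y>0$ and let $\ell=f_*+\theta_n^2y$. In the latter case, a Taylor expansion of $f$ at its maxima gives $g(f_*+x)\sim\kappa_fx^{-1/2}$ as $x\downarrow0$, so that
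\begin{equation}\label{gas}
\theta_ng(\ell)\to\kappa_fy^{-1/2}.
\end{equation}
In both cases we put $B=g(\ell)^{-1/2}C(\ell I-T_n)^{-1/2}$.

\begin{lemma}\label{l:res}
The matrix $B$ satisfies the assumptions of Lemma~\ref{l:ext} with $w=1$, and $\varrho_2=o(a^2)$.
\end{lemma}

\begin{proof}
For $x\in\R^n$ let $\hat x(\omega)=\sum_tx_te^{\mathrm it\omega}$. By Parseval's identity and the Cauchy--Schwarz inequality,
\[
\langle C_s,x\rangle^2\le\Big(\frac1{2\pi}\int\sqrt f\,|\hat x|\Big)^2\le g(\ell)\,\frac1{2\pi}\int(\ell-f)|\hat x|^2=g(\ell)\,x^\T(\ell I-T_n)x.
\]
Taking $x=(\ell I-T_n)^{-1}C_s$ shows that $A_{ss}\le1$ for all $s$.

Let $k_n=1/(g(\ell)(\ell-f_*))$. This is $O(1)$ in case (i) and $O(1/\theta_n)=o(n)$ in case (ii). We have $\|A\|\le f_*k_n=o(n)$ and $\|B_s\|^2\le k_n\|C_s\|^2$. In case (ii) the sum in \eqref{out} is bounded. So $B$ is admissible in both cases. Furthermore,
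\[
\frac{\varrho_2}{a^2}=O\Big(\frac n{p\theta_n}+\sqrt{\frac{nk_n}{p\theta_n^2}}\Big)\to0.
\]
In case (ii) this holds by assumption. In case (i) it holds because \eqref{room} and $p\sigma^2\asymp a^2$ imply $n=o(p)$.

Since $A_{ss}\le1$ and $\sum_{s\notin[n]}A_{ss}=o(n)$, it remains to show that $\tr A\ge n-o(n)$. We use the coherent state argument of Berezin and Lieb. We have $g(\ell)\tr A=\tr\varphi(T_n)$, where $\varphi(x)=\ell/(\ell-x)-1$ is convex and increasing on $(-\infty,\ell)$. Choose integers $q=o(n)$ with $q\theta_n\to\infty$. Let $\chi$ be the unit vector proportional to $\sin(\pi t/(q+1))\1_{\{t\in[q]\}}$, and put $x_{u,\omega}(t)=\chi(t-u)e^{\mathrm it\omega}$ for $0\le u\le n-q$. Then
\[
\sum_u\frac1{2\pi}\int x_{u,\omega}x_{u,\omega}^*\,d\omega\preceq I,\qquad x_{u,\omega}^*T_nx_{u,\omega}=\sum_h\gamma(h)\rho(h)e^{\mathrm ih\omega}=:f_q(\omega),
\]
where $\rho(h)=\sum_t\chi(t)\chi(t+h)$. Here $1-\rho(h)=\frac12\|\chi-\chi(\cdot+h)\|^2\le\min\{2,Kh^2/q^2\}$. Hence $\eta=\sup|f_q-f|$ tends to zero, and $\eta=O(q^{-2})$ in case (ii). In both cases $\eta=o(\ell-f_*)$. As $\varphi(T_n)\succeq0$, Jensen's inequality gives
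\[
\tr\varphi(T_n)\ge\frac{n-q}{2\pi}\int\varphi(f_q)\ge\frac{n-q}{2\pi}\int\Big(\frac\ell{\ell-f+\eta}-1\Big)=(n-q)\big((1-o(1))(g(\ell)+1)-1\big).
\]
Since $g(\ell)$ is bounded away from zero, this is $(1-o(1))\,ng(\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
The matrices $XX^\T$ and $X^\T X$ have the same nonzero eigenvalues, and
\[
X^\T X-p\sigma^2\ell I=C^\T(Z^\T Z-p\sigma^2I)C-p\sigma^2(\ell I-T_n).
\]
Multiply on both sides by $(\ell I-T_n)^{-1/2}$. Sylvester's law of inertia then gives the Birman--Schwinger relation
\[
\lambda_{(k)}\le p\sigma^2\ell\quad\Longleftrightarrow\quad a^{-2}\lambda_k\big(B^\T(Z^\T Z-p\sigma^2I)B\big)\le\frac1{\theta_ng(\ell)}.
\]
By \eqref{var}, $p(\sigma^2-v)\|A\|=o(a^2)$, and $B^\T S^\T SB$ has the same nonzero eigenvalues as $SAS^\T$. So Proposition~\ref{p:op} and Lemmas~\ref{l:ext} and~\ref{l:res}, with $\epsilon\to0$, show that the eigenvalue on the right equals $Z_{(k)}^2+o_P(a^2)$. This holds for each choice of $\ell$. For finitely many $k$ and corresponding choices $\ell_k$ we conclude that
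\[
P\big(\lambda_{(k)}\le p\sigma^2\ell_k\text{ for all }k\big)\to P\Big(\Gamma_k^{-2/\alpha}\lim_n\theta_ng(\ell_k)\le1\text{ for all }k\Big).
\]
Together with \eqref{gas} this proves (ii), because the limit law has no mass at zero.

In case (i) we have obtained the claimed joint distribution function at all points with $\ell_k>f_*$. It remains to show that $\lambda_{(k)}\ge p\sigma^2(f_*-o_P(1))$. Proposition~\ref{p:op} with $B=C$ has $\varrho_2=o(a^2)$ and gives $\lambda_{(k)}\ge pvt_k-o_P(a^2)$. Finally $t_k\to f_*$ by Szeg\H{o}'s theorem \cite{GS}.
\end{proof}

\subsection{Proofs of Theorem~\ref{th3} and Corollary~\ref{cor2}}

We take $\delta=2$. Changing the sign of $X$ if necessary, we assume $\sum_jc_j=\sqrt{f_*}$. Let $V=(u_1,\dots,u_n)$ be an orthogonal matrix of eigenvectors of $T_n$ for $t_1,\dots,t_n$, and put
\[
d_k=n^2(1-t_k/f_*),\qquad\Delta_n=\diag(d_k),\qquad B=(n/f_*)^{1/2}\,CV\Delta_n^{-1/2}.
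\]
Vectors and matrices are extended by zeros and regarded as elements of, and operators on, $\ell^2$. Let $\Delta=\diag(\kappa\pi^2k^2)$ and $b(x)=(e_k(x)/(\pi k\sqrt\kappa))_{k\ge1}$. The function $b:[0,1]\to\ell^2$ is continuous. The eigenvalue asymptotics in the next lemma go back to Kac, Murdock and Szeg\H{o} \cite{KMS}.

\begin{lemma}\label{l:toep}
We have $\|\Delta_n^{-1}-\Delta^{-1}\|\to0$, and $B$ is admissible. For a suitable choice of the signs of the $u_k$,
\begin{equation}\label{rows}
\frac1n\sum_{s\in[n]}\|B_s-b(s/n)\|^2\to0.
\end{equation}
\end{lemma}

\begin{proof}
The function $w(\omega)=(1-f(\omega)/f_*)/|1-e^{\mathrm i\omega}|^2$ is continuous and strictly positive, with $w(0)=\kappa$. Let $R_n$ be the Toeplitz matrix of order $n+1$ with symbol $w$. Let $\nabla:\R^n\to\R^{n+1}$ be the difference operator with zero boundary values. Then $I-T_n/f_*=\nabla^\T R_n\nabla$.

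The vectors $y_k=(n+1)^{-1/2}(e_k(t/(n+1)))_{t\in[n]}$ form an orthonormal basis. They satisfy $n\nabla y_k=\nu_kz_k$, where the $z_k$ are orthonormal cosine vectors and $\nu_k=2n\sin(k\pi/(2n+2))$. Note that $\nu_k\ge k$ and $\nu_k\to k\pi$. In the basis $(y_k)$ we have
\[
n^2(I-T_n/f_*)=\diag(\nu_k)\,\widetilde R\,\diag(\nu_k),\qquad\widetilde R=(z_k^\T R_nz_l)_{k,l\in[n]},
\]
and the spectrum of $\widetilde R$ lies in $[\min w,\max w]$. In particular $d_k\ge k^2\min w$.

For fixed $k$, the probability density $|\hat z_k|^2/(2\pi)$ concentrates at $0$, so $\|(R_n-\kappa I)z_k\|\to0$. Hence $\widetilde R^{-1}\to\kappa^{-1}I$ strongly. Since $\nu_k\ge k$, the inverse of the displayed matrix converges to $\Delta^{-1}$ in norm. The eigenvalues of $\Delta^{-1}$ are simple. Therefore $d_k\to\kappa\pi^2k^2$ and, with suitable signs, $\|u_k-y_k\|\to0$. The first claim follows.

The entries of $(\nabla^\T\nabla)^{-1}$ lie in $[0,n]$. Hence
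\[
\|B_s\|^2=\frac1nC_s^\T(f_*I-T_n)^{-1}C_s\le K\Big(\sum_{t\in[n]}|c_{t-s}|\Big)^2.
\]
This is bounded, and its sum over $s\notin[n]$ is at most $K\sum_j|jc_j|$. So $B$ is admissible.

For fixed $k$ and $j$, shifting $y_k$ by $j$ changes it by $o(1)$ in norm. Thus $\|Cu_k-\sqrt{f_*}\,y_k\|\to0$, which gives \eqref{rows} for each single coordinate $k$. The coordinates $k>k_0$ are uniformly small, because $n^{-1}\sum_sB_{sk}^2=t_k/(f_*d_k)\le Kk^{-2}$.
\end{proof}

Define
\[
W_n=a^{-2}B^\T(Z^\T Z-p\sigma^2I)B,\qquad W_n'=a^{-2}\sum_{i,s}(Z_{is}^2-\sigma^2)B_sB_s^\T,\qquad W=\int_0^1bb^\T dL,
\]
where the last integral takes values in the Hilbert--Schmidt operators.

\begin{lemma}\label{l:W}
We have $W_n'\tod W$ in operator norm, and $\|W_n\|=O_P(1+n\sqrt p/a^2)$. If $n\sqrt p=o(a^2)$, then also $W_n\tod W$.
\end{lemma}

\begin{proof}
Put
\[
W_n^\epsilon=a^{-2}\sum_{i\in[p],\,s\in[n]}(S_{is}^2-ES_{is}^2)B_sB_s^\T.
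\]
The points $(s_j/n,z_j^2/a^2)$ converge in distribution to a Poisson process on $[0,1]\times(\epsilon^2,\infty)$ with intensity $dx\otimes\nu$. By Karamata's theorem, $npES_{11}^2/a^2\to\int_{\epsilon^2}^\infty x\,\nu(dx)$. By \eqref{rows} and Section~\ref{s:ext} we may replace $B_s$ by $b(s/n)$ in $W_n^\epsilon$. Hence $W_n^\epsilon\tod W^\epsilon=\int bb^\T dL^\epsilon$, where $L^\epsilon$ is the compensated sum of the jumps of $L$ that exceed $\epsilon^2$. Moreover, $E\|W-W^\epsilon\|_F^2\le K\epsilon^{4-\alpha}$.

The difference $W_n'-W_n^\epsilon$ has two parts. The centered variables $Z_{is}^2\1_{\{|Z_{is}|\le\epsilon a\}}$ contribute a matrix whose expected squared Frobenius norm is at most $K\epsilon^{4-\alpha}$ for large $n$. The centered variables $Z_{is}^2\1_{\{|Z_{is}|>\epsilon a\}}$ with $s\notin[n]$ contribute a matrix of expected norm $o(1)$, by admissibility. Letting $n\to\infty$ and then $\epsilon\to0$ gives $W_n'\tod W$.

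If the rows $i_j$ are distinct, then $B^\T S^\T SB=\sum_{i,s}S_{is}^2B_sB_s^\T$. Also $\sigma^2-v=ES_{11}^2+m^2$. Hence $W_n=W_n^\epsilon+a^{-2}\mathcal E_2+o_P(1)$. Since $\|A\|\le\tr A=O(n)$, we have $\varrho_2=O(n\sqrt p)$. The claims about $W_n$ now follow from Proposition~\ref{p:op}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Let $\tau_n=n\theta_n$ and
\[
H_n=n^2\,V^\T\Big(\frac{X^\T X}{p\sigma^2f_*}-I\Big)V=\Delta_n^{1/2}(\tau_nW_n-I)\Delta_n^{1/2}.
\]
By Sylvester's law of inertia, for every real $x$,
\begin{equation}\label{bs}
\lambda_k(H_n)>x\quad\Longleftrightarrow\quad\lambda_k(\tau_nW_n-x\Delta_n^{-1})>1.
\end{equation}

\emph{Proof of (i).} Here $p/n^4\to\infty$ implies $n\sqrt p=o(a^2)$. By Lemma~\ref{l:W} and Skorokhod's representation we may assume that $\|W_n-W\|\to0$ almost surely. The map $y\mapsto\phi=\langle b(\cdot),y\rangle$ is a bijection from $\ell^2$ onto $H_0^1(0,1)$, and
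\[
Q(\phi)-x\|\phi\|_{L^2}^2=y^\T(\tau W-x\Delta^{-1}-I)y.
\]
This follows by integration by parts for finitely supported $y$, and by continuity in general. Hence $\Lambda_k>x$ if and only if $h_k(x):=\lambda_k(\tau W-x\Delta^{-1})>1$, where $\lambda_k$ is given by the max-min formula.

The function $h_k$ is continuous and nonincreasing. Since $W$ is compact and $\Delta^{-1}$ is positive and injective, $h_k$ is strictly decreasing where it is positive, and it tends to $\infty$ at $-\infty$ and to $0$ at $+\infty$. So $\Lambda_k$ is finite, $h_k(x)>1$ for $x<\Lambda_k$, and $h_k(x)<1$ for $x>\Lambda_k$. By \eqref{bs} and norm convergence, $\lambda_k(H_n)\to\Lambda_k$ for every $k$.

\emph{Proof of (ii).} Let $r_n=\tau_n+n^2/\sqrt p\to0$. Lemma~\ref{l:W} gives $\|\tau_nW_n\|=O_P(r_n)$. The $k$-th eigenvalue of $d_k\Delta_n^{-1}$ equals one and stays separated from the others. For $x=-d_k+z$ with $z=O_P(r_n)$, first order perturbation theory therefore gives
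\[
\lambda_k(\tau_nW_n-x\Delta_n^{-1})=1+\tau_n(W_n)_{kk}-z/d_k+O_P(r_n^2).
\]
Taking $z=\tau_nd_k(W_n)_{kk}\pm r_n^{3/2}$ in \eqref{bs}, we find $\lambda_k(H_n)=(H_n)_{kk}+o_P(r_n)$. In other words,
\[
\lambda_{(k)}=\|Xu_k\|^2+o_P(a^2/n+\sqrt p).
\]
With $w_k=Cu_k$ we have
\begin{equation}\label{split}
\|Xu_k\|^2-p\sigma^2t_k=\frac{a^2f_*}n\,d_k(W_n')_{kk}+\sum_{i=1}^p\zeta_{ik},\qquad\zeta_{ik}=\sum_{s\ne t}Z_{is}Z_{it}w_k(s)w_k(t).
\end{equation}
By Lemma~\ref{l:W}, $d_k(W_n')_{kk}\tod\int e_k^2\,dL$.

Next, $\max_s|w_k(s)|=O(n^{-1/2})$ by admissibility, and $\langle w_k,w_l\rangle=t_k\1_{\{k=l\}}$. The central limit theorem and the law of large numbers for weighted sums give $\zeta_{1k}\tod\sigma^2f_*(G_k^2-1)$. Furthermore,
\[
E\zeta_{1k}\zeta_{1l}=2\sigma^4\Big(\langle w_k,w_l\rangle^2-\sum_sw_k(s)^2w_l(s)^2\Big)\to2\sigma^4f_*^2\1_{\{k=l\}}.
\]
So the second moment of $\zeta_{1k}$ converges to that of its limit, and $\zeta_{1k}^2$ is uniformly integrable. Lindeberg's theorem gives $p^{-1/2}\sum_i\zeta_{ik}\tod\sqrt2\,\sigma^2f_*G_k$.

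Finally, the two normalized terms in \eqref{split} together form a sum of $p$ iid random vectors. Every joint subsequential limit is therefore infinitely divisible. Its first block has no Gaussian part and its second block has no jump part, so the two blocks are independent. This proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
Pass to a subsequence along which $\theta_n$ and $n\theta_n$ converge in $[0,\infty]$. If $\lim\theta_n>0$, then Corollary~\ref{cor1}(i) or Theorem~\ref{th2}(i) applies. So let $\theta_n\to0$. Since $\alpha<10/3$, we have $r_n:=(np)^{3/2}a^{-5}\to0$.

If $n\theta_n\to\infty$, then $p^2=O(npa^2)$. Hence $n/(p\theta_n^3)=\sigma^6np^2a^{-6}=O(r_n)$, and Theorem~\ref{th2}(ii) applies. If $n\theta_n$ is bounded, then $n^2=O(np/a^2)$. Hence both $n^4/p$ and $n^2p/a^4$ are $O(r_n)$. Thus Theorem~\ref{th3} applies, with $\vartheta=1$ if $\tau=0$.
\end{proof}

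\end{document}
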